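\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathds{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the one dimensional martingale stability inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jourdain and Margheriti proved that two probability measures on the real line in the convex order admit a martingale coupling whose cost for $|x-y|$ is at most twice their $W_1$ distance. We give a short extremal proof: start from an optimal ordinary coupling, and choose a martingale coupling which agrees with it with the largest possible probability. The argument uses only Strassen's theorem and weak compactness, and it applies to an arbitrary initial coupling. We also check that the constant $2$ is sharp and that the bound holds throughout the explicit family of Jourdain and Margheriti.
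\end{abstract}

\section{Introduction}

Let $\mathcal P_1(\R)$ be the set of probability measures on $\R$ with finite first moment. For $\mu,\nu\in\mathcal P_1(\R)$, we write $\Pi(\mu,\nu)$ for the set of laws of pairs $(X,Y)$ with $X\sim\mu$ and $Y\sim\nu$, and $\Pi^{\mathrm M}(\mu,\nu)$ for the subset of martingale couplings, for which $\E[Y\mid X]=X$. We set
\[
W_1(\mu,\nu)=\inf_{P\in\Pi(\mu,\nu)}\int_{\R^2}|x-y|\,P(dx,dy),\qquad
\mathcal M_1(\mu,\nu)=\inf_{M\in\Pi^{\mathrm M}(\mu,\nu)}\int_{\R^2}|x-y|\,M(dx,dy).
\]
The convex order $\mu\le_{cx}\nu$ means that $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for every convex $\varphi:\R\to\R$, and we write $\mu<_{cx}\nu$ when moreover $\mu\ne\nu$. By Strassen's theorem \cite{Strassen}, $\mu\le_{cx}\nu$ is equivalent to $\Pi^{\mathrm M}(\mu,\nu)\neq\emptyset$. Our purpose is to give a simpler proof of its quantitative refinement due to Jourdain and Margheriti \cite[Theorem 2.11]{JM}:
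\begin{equation}\label{stability}
\mu\le_{cx}\nu\quad\implies\quad\mathcal M_1(\mu,\nu)\le 2W_1(\mu,\nu).
\end{equation}

This inequality arose from the question of the stability of the Martingale Optimal Transport problem \cite{BHP} with respect to its marginals. For exponents larger than $1$ we refer to Jourdain and Margheriti \cite{JMrho}. Br\"uckerhoff and Juillet \cite{BrJu} showed that \eqref{stability} fails in dimension $d\ge2$, although Strassen's theorem remains true there.

We know of three proofs of \eqref{stability}. The original one \cite{JM} matches the positive and negative parts of the difference of the quantile functions, and builds an explicit kernel from this matching. Wiesel \cite{Wiesel} runs a mass-switching algorithm on finitely supported couplings which satisfy a barycentre dispersion assumption, and then passes to the limit. Jourdain and Margheriti \cite{JMrearr} later gave a direct construction under the same assumption. All three correct the barycentres of a given coupling step by step or by formula, and so have to specify which points exchange mass with which.

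We keep one observation from \cite{JM}. Let $(X,Z)$ be optimal for $W_1(\mu,\nu)$, and suppose that $Y\sim\nu$ satisfies $\E[Y\mid X,Z]=X$. If, given $(X,Z)$, the variable $Y$ stays on one side of $Z$, then $\E|Y-Z|=\E|X-Z|$, and \eqref{stability} follows from the triangle inequality. The difficulty is to find such a $Y$. What is new here, to our knowledge, is that no construction is needed: \emph{it is enough to maximise $\PP(Y=Z)$}. Indeed, mass lying on both sides of $Z$ could be collapsed onto $Z$, and Strassen's theorem would then restore the law of $Y$ without touching the event $\{Y=Z\}$.

This argument involves no quantile function, matching or discretisation, and it makes no assumption on the coupling $(X,Z)$. On the other hand, it is not constructive, and it takes Strassen's theorem as an input whereas \cite{JM} reproves it. Improving an optimiser by moving mass while preserving barycentres is a familiar method, see Beiglb\"ock and Juillet \cite{BeJu}. That paper and Hobson and Klimmek \cite{HK} also use the fact that minimisers of $\E|Y-X|$ leave the common mass of $\mu$ and $\nu$ on the diagonal $\{Y=X\}$. The diagonal which matters here is $\{Y=Z\}$ instead.

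Section \ref{sec:extremal} contains the complete proof of \eqref{stability} and of the sharpness of the constant. Theorem 2.11 of \cite{JM} also asserts that a certain explicit family $(M^Q)_{Q\in\mathcal Q}$ is non-empty and that each of its members satisfies the bound. We verify this in Section \ref{sec:family}, so that the whole of that theorem is proved without using any result of \cite{JM}.

Throughout, probability spaces are enlarged whenever extra randomness is needed. We use Strassen's theorem \cite[Theorem 8]{Strassen} in the following form.
\begin{itemize}
\item[(S)] \emph{Let $\alpha,\beta$ be finite measures on $\R$ with finite first moments such that $\int\varphi\,d\alpha\le\int\varphi\,d\beta$ for all convex Lipschitz $\varphi$. Then there is a Markov kernel $k$ such that $\int\alpha(dy)\,k(y,\cdot)=\beta$ and $k(y,\cdot)$ has mean $y$ for $\alpha$-almost all $y$.}
\end{itemize}
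This is the usual statement after normalisation: $\varphi=\pm1$ shows that the masses are equal, the case of zero mass is trivial, and every convex function is a nondecreasing limit of convex Lipschitz ones.

\section{An extremal martingale coupling}\label{sec:extremal}

\subsection{A simple example}

The following finite case is not used later, but it shows the whole idea. Let $x,z\in\R^n$ have empirical measures in the convex order, that is $x=Dz$ for some doubly stochastic matrix $D$ \cite[Theorem 46]{HLP}. Choose such a $D$ with maximal trace.

Suppose that $D_{ij},D_{ik}>0$ with $z_j<z_i<z_k$. Write $z_i=\lambda z_j+(1-\lambda)z_k$ and set $w=e_i-\lambda e_j-(1-\lambda)e_k$, where $(e_i)$ is the canonical basis. Since $D_{ii}<1$, there is $l\ne i$ with $D_{li}>0$. For small $\varepsilon>0$, adding $\varepsilon w$ to row $i$ and subtracting it from row $l$ keeps $D$ doubly stochastic, preserves $Dz$ and raises the trace, a contradiction. So each row $i$ charges only one side of $z_i$. Hence $\sum_jD_{ij}|z_j-z_i|=|x_i-z_i|$ and $\sum_{i,j}D_{ij}|z_j-x_i|\le2\sum_i|x_i-z_i|$.

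\subsection{Optimality property}

Let $\mu,\nu\in\mathcal P_1(\R)$ and $P\in\Pi(\mu,\nu)$. We call a triple of random variables $(X,Z,Y)$ \emph{admissible} if
\[
(X,Z)\sim P,\qquad Y\sim\nu,\qquad\E[Y\mid X,Z]=X.
\]
The law of $(X,Y)$ then belongs to $\Pi^{\mathrm M}(\mu,\nu)$.

\begin{proposition}\label{key}
Let $\mu,\nu\in\mathcal P_1(\R)$ satisfy $\mu\le_{cx}\nu$, and let $P\in\Pi(\mu,\nu)$. Then $\PP(Y=Z)$ attains its maximum over admissible triples, and every maximiser satisfies $\E|Y-Z|=\E|X-Z|$.
\end{proposition}

\begin{proof}
\emph{Existence.} To get an admissible triple, take $(X,Z)\sim P$ and draw $Y$ from $k(X,\cdot)$, with $k$ given by (S) for $(\mu,\nu)$. The laws of admissible triples have fixed marginals, so they form a tight set on which the coordinates are uniformly integrable. The last admissibility condition reads $\E[h(X,Z)(Y-X)]=0$ for all bounded continuous $h$, and therefore passes to weak limits, as do the first two. So this set is weakly compact. Since $\{y=z\}$ is closed, $\PP(Y=Z)$ is upper semicontinuous on it and attains its maximum.

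Let $(X,Z,Y)$ be a maximiser, and set
\[
a=\E[(Y-Z)^+\mid X,Z],\qquad b=\E[(Y-Z)^-\mid X,Z].
\]
Then $\E|Y-Z|=\E[a+b]$ and $\E|X-Z|=\E|a-b|$, so it suffices to show that $ab=0$ almost surely. Suppose that this fails.

\smallskip
\emph{A balanced event.} Let $\xi$ be uniform on $(0,1)$ and independent of $(X,Z,Y)$. With $c=1+a+b$, define
\[
A=\{Y>Z,\ \xi<b/c\}\cup\{Y<Z,\ \xi<a/c\},\qquad B=\{Y\neq Z\}\setminus A.
\]
Given $(X,Z)$, both $(Y-Z)^+\1_A$ and $(Y-Z)^-\1_A$ have mean $ab/c$. Hence
\begin{equation}\label{balanced}
\PP(A)>0\qquad\text{and}\qquad\E[(Y-Z)\1_A\mid X,Z]=0.
\end{equation}

\emph{A better triple.} Let $\varphi$ be convex and Lipschitz, with right derivative $\varphi'$. Using that $Y$ and $Z$ have the same law and coincide outside $A\cup B$, then convexity, then \eqref{balanced}, we get
\[
\E[(\varphi(Z)-\varphi(Y))\1_B]=\E[(\varphi(Y)-\varphi(Z))\1_A]\ge\E[\varphi'(Z)(Y-Z)\1_A]=0.
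\]
So (S) provides a mean-preserving kernel $k$ which sends $\PP(Y\in\cdot\,,B)$ to $\PP(Z\in\cdot\,,B)$. Given $(X,Z,Y,\xi)$, draw $Y'$ from $k(Y,\cdot)$ on $B$, and set $Y'=Z$ outside $B$. Then $Y'$ has the same law as $Z$, and by \eqref{balanced},
\[
\E[Y'\mid X,Z]=\E[Y\1_B+Z\1_{B^c}\mid X,Z]=\E[Y-(Y-Z)\1_A\mid X,Z]=X.
\]
Thus $(X,Z,Y')$ is admissible. But $\PP(Y'=Z)\ge\PP(B^c)=\PP(Y=Z)+\PP(A)$, which contradicts maximality.
\end{proof}

\begin{remark}
Let $T$ be any measurable map which pushes $\mu$ forward to $\nu$. Proposition \ref{key} with $Z=T(X)$, together with Jensen's inequality for the lower bound, gives
\[
\min_{M\in\Pi^{\mathrm M}(\mu,\nu)}\int_{\R^2}|y-T(x)|\,M(dx,dy)=\int_\R|x-T(x)|\,\mu(dx).
\]
This was obtained in \cite{JM} for nondecreasing $T$, and in \cite{Wiesel,JMrearr} under the barycentre dispersion assumption.
\end{remark}

\subsection{Stability inequality}

\begin{theorem}\label{main}
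Let $\mu,\nu\in\mathcal P_1(\R)$ satisfy $\mu\le_{cx}\nu$. Then $\mathcal M_1(\mu,\nu)\le2W_1(\mu,\nu)$. No smaller constant is valid for all such pairs.
\end{theorem}

\begin{proof}
For $P\in\Pi(\mu,\nu)$, the triple given by Proposition \ref{key} satisfies
\begin{equation}\label{triangle}
\E|Y-X|\le\E|Y-Z|+\E|Z-X|=2\,\E|X-Z|.
\end{equation}
The left-hand side is at least $\mathcal M_1(\mu,\nu)$, and we take the infimum over $P$.

For sharpness we use the example of \cite{JM}. Let $r>1$, $\mu=\frac12(\delta_{-1}+\delta_1)$ and $\nu=\frac12(\delta_{-r}+\delta_r)$, so that $\mu<_{cx}\nu$ and $W_1(\mu,\nu)=r-1$. Under any martingale coupling, $|Y-X|=r-XY/r$ and $\E[XY]=\E[X^2]=1$. Hence $\mathcal M_1(\mu,\nu)=r-1/r=(1+1/r)\,W_1(\mu,\nu)$, and we let $r$ decrease to $1$.
\end{proof}

\section{The martingale couplings parametrised by \texorpdfstring{$\mathcal Q$}{Q}}\label{sec:family}

This section is not needed for Theorem \ref{main}. It proves the remaining assertions of \cite[Theorem 2.11]{JM}. The construction and the ideas below are those of Jourdain and Margheriti, and we only shorten the verification.

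\subsection{Definition}

Let $\mu<_{cx}\nu$, and let $f=F_\mu^{-1}$ and $g=F_\nu^{-1}$ be the quantile functions. Recall that $W_1(\mu,\nu)=\int_0^1|f-g|$. Since $\mu$ and $\nu$ are distinct and have the same mean, $\gamma=\int_0^1(f-g)^+=\int_0^1(f-g)^-$ is positive. Let $q_\pm(du)=\gamma^{-1}(f-g)^\pm(u)\,du$ on $(0,1)$, and let $\mathcal Q$ be the set of $Q\in\Pi(q_+,q_-)$ concentrated on $\{u<v\}$. For $Q\in\mathcal Q$, we have
\begin{equation}\label{order}
g(u)<f(u)\le f(v)<g(v),\qquad Q(du,dv)\text{-almost everywhere}.
\end{equation}
Disintegrate the symmetrisation of $Q$ as
\begin{equation}\label{symmetric}
\gamma\,\big(Q(du,dv)+Q(dv,du)\big)=|f(u)-g(u)|\,du\,\pi^Q(u,dv).
\end{equation}
Let $U$ be uniform on $(0,1)$, $X=f(U)$ and $Z=g(U)$. If $X=Z$, set $Y=Z$. Otherwise draw $V$ from $\pi^Q(U,\cdot)$, and set
\[
Y=g(V)\quad\text{with probability}\quad p(U,V)=\frac{f(U)-g(U)}{g(V)-g(U)},\qquad Y=Z\quad\text{with probability}\quad1-p(U,V).
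\]
By \eqref{order} and \eqref{symmetric}, $p(U,V)\in(0,1)$ almost surely on $\{X\ne Z\}$. The measure $M^Q$ is the law of $(X,Y)$.\footnote{In \cite{JM}, the law of $Y$ given $U=u$ is denoted $\widetilde m^Q(u,\cdot)$. The kernel of $M^Q$ at $x$ is defined there as the average of $\widetilde m^Q(u,\cdot)$ over $u\in(F_\mu(x-),F_\mu(x)]$ if $x$ is an atom of $\mu$, and as $\widetilde m^Q(F_\mu(x),\cdot)$ otherwise. Since $F_\mu(X-)\le U\le F_\mu(X)$, this is the law of $Y$ given $X=x$, so the two definitions agree.}

\subsection{Cost of the couplings}

\begin{proposition}
Let $\mu,\nu\in\mathcal P_1(\R)$ satisfy $\mu<_{cx}\nu$. Then $\mathcal Q\neq\emptyset$, and for every $Q\in\mathcal Q$,
\[
M^Q\in\Pi^{\mathrm M}(\mu,\nu)\qquad\text{and}\qquad\int_{\R^2}|x-y|\,M^Q(dx,dy)\le2W_1(\mu,\nu).
\]
\end{proposition}

\begin{proof}
For $u\in(0,1)$ and $t=g(u)$, the convex order gives
\[
\int_0^u(t-f)\le\int_0^1(t-f)^+\le\int_0^1(t-g)^+=\int_0^u(t-g),
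\]
that is $q_+((0,u])\ge q_-((0,u])$. So the comonotone coupling of $q_+$ and $q_-$ is concentrated on $\{u\le v\}$. It does not charge the diagonal because $q_+$ and $q_-$ are mutually singular. Hence it belongs to $\mathcal Q$.

Now let $Q\in\mathcal Q$. On $\{X\ne Z\}$ and given $(U,V)$, the variable $Y-Z$ has mean $X-Z$ and takes only one nonzero value. Therefore $\E|Y-Z|=\E|X-Z|=W_1(\mu,\nu)$ and $\E[Y\mid U]=X$, and \eqref{triangle} gives the bound. Finally, on the event $\{Y\ne Z\}$, the pair $(U,V)$ is distributed according to the measure \eqref{symmetric} divided by $|g(v)-g(u)|$, which is symmetric in $(u,v)$. So $Y=g(V)$ and $Z=g(U)$ have the same distribution on this event, and $Y\sim\nu$.
\end{proof}

\end{document}
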